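# Shortest new suffixes: a short proof of the characterizations of G-rich words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pelantová and Starosta characterized G-rich and almost G-rich words by return words, by longest palindromic suffixes and by the G-defect. We derive all three characterizations from one object: the shortest suffix of a word that has not occurred earlier, up to symmetry. The proof is self-contained and rests on three short lemmas. It also gives an exact formula for the G-defect, which answers a question of those authors and contains the Brlek–Reutenauer identity.

## 1. The theorem

### Definitions

Let $G$ be a finite group of morphisms and antimorphisms of $A^*$, where $A$ is a finite alphabet, and suppose that $G$ contains an antimorphism. Each element of $G$ permutes the letters, and an antimorphism also reverses their order in a word. The orbit $[w]$ is the *class* of $w$. Throughout, *palindrome* means a word fixed by some antimorphism in $G$. This property depends only on the class.

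Let $\mathbf u=u_1u_2\cdots$ be an infinite word whose set of factors $L$ is closed under $G$. Let $L_n$ be the set of factors of length $n$.

Every tail of $\mathbf u$ has the same language $L$. Indeed, take $w\in L$ and an antimorphism $\Theta\in G$. There are arbitrarily long words $y$ with $\Theta(w)y\in L$, and then $\Theta^{-1}(y)w\in L$.

Let $S\subseteq L_n$ be $G$-invariant. A *complete return to $S$* is a factor of length greater than $n$ in which words of $S$ occur as a prefix, as a suffix, and nowhere else. The complete returns to $S$ form a $G$-invariant set.

A factor is *special* if it has at least two left extensions or at least two right extensions by a letter. The set $S_n$ of special factors of length $n$ is $G$-invariant. The *graph of symmetries* $\Gamma_n$ has the classes in $S_n$ as vertices and the classes of complete returns to $S_n$ as edges. The edge $[e]$ joins the classes of the prefix and the suffix of $e$ of length $n$.

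The graph is *tree-like* if all its loops are palindromic and deleting them leaves a tree. As in [1], the empty graph counts as tree-like.

We consider three properties from [1].

- **tls($N$):** $\Gamma_n$ is tree-like for all $n\ge N$.
- **crw($N$):** for every factor $w$ with $|w|\ge N$, every complete return to $[w]$ is a palindrome.
- **lps($M$)**, for $M\ge1$: in every factor $v$ with $|v|\ge M$, the class of the longest palindromic suffix occurs only once, or the class of the last letter occurs only once.

The word $\mathbf u$ is *$G$-rich* if tls(1) holds. It is *almost $G$-rich* if tls($N$) holds for some $N$.

For a finite word $v$, let $\mathrm{Pal}_G(v)$ be the set of classes of palindromic factors of $v$, including the empty word $\varepsilon$. Let $\gamma_G(v)$ be the number of classes of non-palindromic letters of $v$. The *$G$-defect* is
$$D_G(v)=|v|+1-\#\mathrm{Pal}_G(v)-\gamma_G(v),\qquad D_G(\mathbf u)=\sup_{v\in L}D_G(v).$$

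Finally, let $c_n$ be the number of classes in $L_n$, let $p_n$ be the number of palindromic ones, and put
$$\delta_n=c_{n+1}-c_n+1-p_{n+1}.$$

**Theorem.** *Let the language of $\mathbf u$ be closed under $G$. Then $\delta_n\ge0$ for all $n\ge 0$, and the following hold.*

**(A)** *For every $N\ge0$,*
$$\mathrm{tls}(N)\iff \mathrm{crw}(N)\iff \delta_n=0\text{ for all }n\ge N.$$

**(B)** *We have $D_G(\mathbf u)=\sum_{n\ge1}\delta_n$. Hence $\mathbf u$ is $G$-rich if and only if $D_G(\mathbf u)=0$, and almost $G$-rich if and only if $D_G(\mathbf u)<\infty$.*

**(C)** *The word $\mathbf u$ is $G$-rich if and only if* lps(1) *holds. If* lps($M$) *holds for some $M$, then $\mathbf u$ is almost $G$-rich. The converse holds when $\mathbf u$ is uniformly recurrent.*

### Previous results

For the group generated by reversal, the suffix characterization is due to Droubay, Justin and Pirillo [4]. The return-word characterization is due to Glen, Justin, Widmer and Zamboni [5]. Bucci, De Luca, Glen and Zamboni [6] proved the graph characterization by a detailed analysis of paths in Rauzy graphs, building on an inequality of Baláži, Masáková and Pelantová [7]. Balková, Pelantová and Starosta treated finite defect [8] and proved [9] the defect formula conjectured by Brlek and Reutenauer [10].

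For general $G$, Pelantová and Starosta introduced $G$-richness in [2]. In [1] they proved the equivalences above that do not mention $\delta_n$. They assumed uniform recurrence when characterizing almost richness by the defect or by suffixes, and later remarked [3] that the argument of [9] removes this assumption for the defect. I know of no other proof for general $G$.

The proof in [1] compares the properties in pairs. The implication from tls to crw uses a five-case lemma on extending return words, which is then iterated. The converse uses a path-uniqueness argument. Two further lemmas connect returns with longest palindromic suffixes, and two more connect these suffixes with the defect.

### What is new

**The proof.** We compare each property with one condition: the shortest new suffix is a palindrome. The same observation, Lemma 1, serves for both directions of both equivalences in (A), and for (B) and (C). There is no iteration on return words and no analysis of paths between vertices.

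**The formula for the defect.** Part (B) holds for every $G$, with no further hypothesis. It answers the question in the last section of [1] that asks for a $G$-analogue of the Brlek–Reutenauer identity.

Section 4 also proves the remaining characterization in [1], by bilateral orders, with the same method.

Counting palindromes at their first occurrences goes back to [4]. Step 1 below adapts arguments used for longest palindromic suffixes in [1, 5]. Without a group, the shortest unrepeated suffix is a classical parameter, studied by de Luca [11]. The function $c_n$ is the $G$-complexity of Blažek, Dvořáková and Pelantová [12], who show that $c_{n+1}-c_n+1\ge0$.

## 2. The shortest new suffix

A suffix $x$ of a word $v$ is *new* if it is the only occurrence in $v$ of a word of $[x]$. Otherwise it is *old*.

Let $v$ be nonempty. Then $v$ is new, $\varepsilon$ is old, and every suffix of an old suffix is old. So $v$ has a **shortest new suffix** $s(v)$, which is nonempty, and the new suffixes are exactly those of length at least $|s(v)|$.

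Put $U_i=u_1\cdots u_i$ and, for $i\ge1$, put $s_i=s(U_i)$. The new suffixes of the words $U_i$ are exactly the first occurrences of classes in $\mathbf u$. Call the position $i$ **$n$-bad** if $s_i$ has length $n+1$ and is not a palindrome.

For example, take the Thue–Morse word $011010011\cdots$ and the group generated by reversal. Then $s_1,\dots,s_9$ are
$$0,\ \ 1,\ \ 11,\ \ 0110,\ \ 101,\ \ 010,\ \ 00,\ \ 1001,\ \ 0011,$$
so position $9$ is $3$-bad.

**Lemma 1.** *Let $v\in L$ be nonempty.*

*(a) A new suffix of $v$ that is a palindrome equals $s(v)$.*

*(b) Suppose that $v$ ends with a complete return $r$ to a $G$-invariant set $S\subseteq L_n$, and that $n<|s(v)|\le|r|$. Then $r$ is a palindrome if and only if $s(v)$ is.*

*Proof.* (a) Each proper suffix of a palindrome is in the class of a proper prefix of it, so it is old.

(b) The suffix $r$ is new. If it is a palindrome, then $r=s(v)$ by (a). If $s(v)$ is a palindrome, then it begins with a word of $S$, because it ends with one. The only suffix of $r$ longer than $n$ that begins with a word of $S$ is $r$ itself, so again $r=s(v)$. ∎

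**Lemma 2.** *There are exactly $\delta_n$ positions that are $n$-bad. In particular $\delta_n\ge0$.*

*Proof.* Count classes by their first occurrences. Among the positions $i\ge n+1$, exactly $c_{n+1}$ satisfy $|s_i|\le n+1$. Exactly $c_n-1$ of them satisfy $|s_i|\le n$, since the first occurrence of $[U_n]$ ends at position $n$. So $|s_i|=n+1$ at exactly $c_{n+1}-c_n+1$ positions. By Lemma 1(a), the palindromes among these $s_i$ are precisely the first occurrences of the $p_{n+1}$ palindromic classes of length $n+1$. ∎

The number of $n$-bad positions therefore depends only on $L$, and we are free to replace $\mathbf u$ by a convenient tail.

**Lemma 3.** *Fix $n$. After replacing $\mathbf u$ by a suitable tail, $U_i$ begins and ends with words of $S_n$ for every $n$-bad position $i$.*

*Proof.* If $S_n\ne\emptyset$, take a tail that begins with a word of $S_n$.

If $S_n=\emptyset$, consider the Rauzy graph, whose vertex set is $L_n$ and in which each word of $L_{n+1}$ is an edge from its prefix to its suffix. It is connected, with all in- and out-degrees equal to $1$, so it is a directed cycle. An antimorphism $\Theta\in G$ acts on this cycle as a reflection, and therefore fixes a vertex or an edge $q$. Take a tail that begins with this palindrome $q$.

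Now let $i$ be $n$-bad, and write $s_i=aw$ with $a$ a letter. It suffices to show that $w$ is special. Suppose it is not. Since $w$ is old, some $g(w)$ with $g\in G$ ends at a position $j<i$.

*Case 1: $g$ is an antimorphism.* The only letter that can follow $g(w)$ is $g(a)$. So $g(aw)=g(w)g(a)$ ends at $j+1\le i$. Since $aw$ is new, $j+1=i$ and $g(aw)=aw$. But $aw$ is not a palindrome.

*Case 2: $g$ is a morphism.* The only letter that can precede $g(w)$ is $g(a)$. Since $aw$ is new, this occurrence of $g(w)$ must be a prefix of $\mathbf u$. It is not special, so by our choice of tail it is a prefix of $q$. Thus $\Theta g(w)$ ends at position $|q|$. We have $|q|<i$, because $|q|\le n+1\le i$ and $q\ne aw$. Case 1, applied to $\Theta g$, gives a contradiction. ∎

## 3. Proof of the Theorem

### Step 1. Return words

Assume crw($N$). We claim that
$$\text{for every nonempty } v\in L,\quad s(v)\text{ is a palindrome or }|s(v)|\le N.\tag{1}$$
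Suppose $|s(v)|=n+1>N$. The suffix $w$ of $v$ of length $n$ is old, so $v$ ends with a complete return to $[w]$. This return is a palindrome of length at least $n+1$, so $s(v)$ is a palindrome by Lemma 1(b). This proves (1), and Lemma 2 gives $\delta_n=0$ for all $n\ge N$.

Conversely, assume $\delta_n=0$ for all $n\ge N$. Let $r$ be a complete return to $[w]$, where $|w|\ge N$. Replacing $r$ by the first occurrence of its class, we may assume that it is a new suffix of some $U_i$. Its suffix of length $|w|$ is old, so $|w|<|s_i|\le|r|$. By Lemma 2, $s_i$ is a palindrome. By Lemma 1(b), so is $r$.

### Step 2. Graphs

To finish (A), we show that for each $n$,
$$\delta_m=0\text{ for all }m\ge n\quad\Longrightarrow\quad\Gamma_n\text{ is tree-like}\quad\Longrightarrow\quad\delta_n=0.$$
These statements depend only on $L$, so we pass to the tail given by Lemma 3. If $S_n=\emptyset$, then $\Gamma_n$ is tree-like and there are no $n$-bad positions. So let $S_n\neq\emptyset$.

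The successive occurrences of words of $S_n$ in $\mathbf u$ trace a walk through all vertices and edges of $\Gamma_n$. The edges by which this walk enters previously unvisited vertices form a spanning tree $\mathcal T$. A palindromic edge is a loop. Hence $\Gamma_n$ is tree-like if and only if every edge outside $\mathcal T$ is palindromic.

An edge lies outside $\mathcal T$ exactly when its first traversal arrives at a vertex already visited. So if $U_i$ ends with a complete return $e$ to $S_n$, then
$$e\text{ is the first occurrence of an edge outside }\mathcal T\iff n<|s_i|\le|e|.\tag{2}$$

Suppose $\delta_m=0$ for all $m\ge n$. Whenever the conditions in (2) hold, $s_i$ is a palindrome by Lemma 2, and so is $e$ by Lemma 1(b). Thus $\Gamma_n$ is tree-like.

Now suppose that $\Gamma_n$ is tree-like and that $i$ is $n$-bad. By Lemma 3, and since $i>n$, the word $U_i$ ends with a complete return $e$ to $S_n$. We have $|s_i|=n+1\le|e|$. By (2), $[e]$ lies outside $\mathcal T$, so $e$ is a palindrome. By Lemma 1(b), so is $s_i$, a contradiction. Thus $\delta_n=0$.

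### Step 3. The defect

Call a nonempty word $v$ *good* if $s(v)$ is a palindrome or a single letter.

The number $\#\mathrm{Pal}_G(v)-1+\gamma_G(v)$ counts the classes of nonempty factors of $v$ that are palindromes or letters. By Lemma 1(a), their first occurrences are exactly the shortest new suffixes of the good prefixes of $v$. Therefore
$$D_G(v)=\#\{\text{nonempty prefixes of }v\text{ that are not good}\}.\tag{3}$$

In particular, appending a letter cannot decrease $D_G$. By its definition $D_G$ is invariant under the antimorphisms in $G$, so prepending a letter cannot decrease it either. Hence $D_G(\mathbf u)=\sup_iD_G(U_i)$. By (3), this is the number of positions that are $n$-bad for some $n\ge1$. Lemma 2 gives $D_G(\mathbf u)=\sum_{n\ge1}\delta_n$, and the rest of (B) follows from (A).

### Step 4. Longest palindromic suffixes

By Lemma 1(a), the longest palindromic suffix of $v$ is new if and only if $s(v)$ is a palindrome. The last letter is new if and only if $|s(v)|=1$. So lps($M$) says that every factor of length at least $M$ is good.

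By (3), lps($M$) implies $D_G(\mathbf u)\le M-1$. By (B), $\mathbf u$ is then almost $G$-rich, and it is $G$-rich if $M=1$.

Conversely, tls($N$) implies (1), by (A) and Step 1. For $N=1$, statement (1) is lps(1). If $\mathbf u$ is uniformly recurrent, every sufficiently long factor $v$ contains each word of $L_N$ twice. Then $|s(v)|>N$, and $v$ is good by (1). This proves (C) and completes the proof of the Theorem. ∎

## 4. Complexity and bilateral orders

In this section $\#A\ge2$, so that no element of $G$ is both a morphism and an antimorphism.

An integer $N$ is *$G$-distinguishing* if distinct antimorphisms in $G$ take distinct values on each word of $L_N$. Equivalently, no morphism in $G$ other than the identity fixes a word of $L_N$. Fix such an $N$. For a factor $w$ with $|w|\ge N$, the stabilizer $G_w$ then has order $2$ if $w$ is a palindrome, and order $1$ otherwise.

Let $C(n)=\#L_n$, and let $P(n)$ be the number of palindromes in $L_n$. For $n\ge N$, each of these palindromes is fixed by exactly one antimorphism, which is an involution. So $P(n)$ is the sum of the $\Theta$-palindromic complexities used in [1]. Counting orbits gives $C(n)=|G|(c_n-p_n/2)$ and $P(n)=|G|\,p_n/2$. Hence, for $n\ge N$,
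$$T(n):=C(n+1)-C(n)+|G|-P(n)-P(n+1)=|G|\,\delta_n.\tag{4}$$

The Theorem thus recovers two results of [2]: $T(n)\ge0$ for $n\ge N$, and tls($N$) holds if and only if $T(n)=0$ for all $n\ge N$. It also gives the following formula.

**Corollary 4.** *If $N\ge1$ is $G$-distinguishing, then*
$$D_G(\mathbf u)=\sum_{n=1}^{N-1}\delta_n+\frac1{|G|}\sum_{n\ge N}T(n).$$

For the group generated by reversal we may take $N=1$, and $T(0)=0$. This is the Brlek–Reutenauer identity $2D(\mathbf u)=\sum_{n\ge0}T(n)$.

For $w\in L$, let $\lambda(w)$, $\rho(w)$ and $\eta(w)$ be the numbers of factors of the forms $aw$, $wb$ and $awb$, where $a,b\in A$. Let $\pi(w)$ be the number of palindromes among the factors $awb$. The *bilateral order* of $w$ is
$$\mathrm b(w)=\eta(w)-\lambda(w)-\rho(w)+1.$$
If $w$ is not a palindrome, then $\pi(w)=0$. If $|w|\ge N$ and $w$ is fixed by the antimorphism $\Theta\in G$, then $\pi(w)$ counts the factors $aw\Theta(a)$.

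**Proposition 5** (Pelantová and Starosta [1]). *Let $N$ be $G$-distinguishing. Then* tls($N$) *holds if and only if $T(N)=0$ and every bispecial (left and right special) factor $w$ with $|w|\ge N$ satisfies*
$$\mathrm b(w)=\begin{cases}\pi(w)-1&\text{if }w\text{ is a palindrome},\\ 0&\text{otherwise.}\end{cases}$$

*Proof.* In both cases, the condition on $w$ reads
$$\eta(w)-\pi(w)=\lambda(w)+\rho(w)-|G_w|.\tag{5}$$
It holds automatically if $w$ is not bispecial. Indeed, then $\mathrm b(w)=0$, and if $w$ is also a palindrome, its only extension $awb$ is a palindrome.

*Sufficiency.* We use Cassaigne's summation [13], as in [1]. Summing (5) over $w\in L_n$, for $n\ge N$, gives
$$C(n+2)-P(n+2)=2C(n+1)-C(n)-P(n).$$
This says that $T(n+1)=T(n)$. Since $T(N)=0$, property tls($N$) follows from (4) and (A).

*Necessity.* Assume tls($N$). Then $T(N)=0$, crw($N$) holds, and no position is $m$-bad for any $m\ge N$. Fix $w\in L_n$ with $n\ge N$. Let $H$ be the set of classes of factors $aw$ or $wb$. Let $E$ be the set of non-palindromic classes of factors $awb$. We show that
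$$|E|=\frac{\eta(w)-\pi(w)}{|G_w|},\qquad |H|=\frac{\lambda(w)+\rho(w)}{|G_w|},\qquad |E|=|H|-1.$$
Together these give (5).

For the first equality, two words of the form $awb$ can be related only by an element of $G_w$, and $G_w$ acts freely on the non-palindromic ones.

For the second, count the pairs consisting of a word of $L_{n+1}$ and an end of it (left or right) at which a word of $[w]$ occurs. There are $(\lambda(w)+\rho(w))\,|G|/|G_w|$ such pairs. Each class in $H$ contributes exactly $|G|$ of them. Indeed, a palindromic class has $|G|/2$ words, each with two such ends. Any other class has $|G|$ words, each with only one such end, by crw($N$).

For the third, suppose that $U_i$ ends with $axb$, where $x\in[w]$. By Lemma 1(a), and because $i$ is not $(n+1)$-bad, $axb$ is new and non-palindromic if and only if $xb$ is new. So $|E|$ counts the classes in $H$ whose first occurrence begins with a word of $[w]$ and is preceded by a letter.

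The class of $H$ that occurs earliest in $\mathbf u$ is not counted. Otherwise, moving one step to the left would give an earlier occurrence of a class in $H$.

Every other class of $H$ is counted. Let its first occurrence $y$ end at $i$. Then $y$ is preceded by a letter, and some word of $[w]$ ends before position $i$. If $y$ did not begin with a word of $[w]$, it would be a non-palindrome ending with an old word of $[w]$. Then $s_i=y$ and $i$ would be $n$-bad, which is impossible. Hence $|E|=|H|-1$. ∎
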